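# Near-Heisenberg spin squeezing on light-cone timescales in mixed-dimensional lattice models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chain of $L$ large spins $S$ that describes a 3D lattice of strongly locked Heisenberg planes. We prove that a uniform, time-dependent anisotropy squeezes its $N=2SL$ constituent spins to $\zeta^2\le N^{-1+\epsilon}$, for any $\epsilon>0$, in a time $O(L\ln N)$. The result holds at every fixed easy-plane anisotropy, for a range of shapes that includes cubes. The time is within an arbitrarily small power of the Lieb-Robinson limit, whereas gap-protected countertwisting needs a time $L^2\ln N$. We also find the asymptotic squeezing produced by a plain quench, including its prefactor. It scales as $N^{-2/3}$ only up to $L\sim\sqrt S$, and then saturates at order $1/S$.

## I. Introduction

Spin squeezing converts entanglement into improved phase sensitivity [1,2]. With all-to-all couplings, one-axis twisting (OAT) gives a squeezing parameter $\zeta^2\sim N^{-2/3}$, and two-axis countertwisting reaches the Heisenberg scaling $N^{-1}$ [1]. Optical lattice clocks have only short-range couplings, so both the attainable squeezing and the time needed to reach it are at issue.

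Short-range XXZ models can imitate OAT [3], although their asymptotic exponent is predicted to be smaller [4]. Mamaev, Barberena and Rey proposed locking each plane of a 3D lattice into a large spin and coupling the planes anisotropically [5]. Spin-wave theory and simulations of about 50 spins indicated $N^{-2/3}$ scaling for the resulting chain. They left the large-$N$ limit open.

Several later schemes go beyond OAT. Koyluoglu *et al.* showed with spin-wave theory and numerics that gap-protected countertwisting reaches Heisenberg scaling in a time $L^2\ln N$ for short-range couplings [6]. They asked whether this time can be reduced to the Lieb-Robinson limit [7]. Weaker protection is faster but squeezes less [8]. Slow field ramps [9] and optimized fields [10] give strong squeezing in times that grow linearly with $N$. Twist-and-turn dynamics amplifies the collective mode quickly, but at fixed field its squeezing scales at best as $N^{-1/2}$ [11].

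In this work we answer the question of Ref. [6] for the large-spin chain, up to arbitrarily small powers. For a cubic sample we improve the $N^{-2/3}$ of Ref. [5] to $N^{-1+\epsilon}$, in a time that is longer only by a logarithm. The protocol combines adiabatic preparation [9], a weak instability acting alongside strong twisting [11], and the great-circle trajectories of countertwisting [1,6]. Our proofs control the nonlinear quantum dynamics. They use Villain's representation [12] and an expansion around Gaussian evolution of the kind developed for Bose gases [13].

In Section II we state the results for the quench and the driven protocol, together with the speed limit. Section III discusses the lattice implementation, and Section IV gives conclusions and limitations. The proofs are in the Appendices.

## II. Spin model description

### A. Large-spin chain

We take $L\ge3$ planes of $2S$ spin-1/2 particles each, with periodic boundaries. Projecting each plane onto its Dicke manifold gives

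$$
\hat H(t)=-\frac1{2\sigma}\sum_{j=1}^L\Big[\hat S^x_j\hat S^x_{j+1}+(1-a(t))\hat S^y_j\hat S^y_{j+1}+\Delta\,\hat S^z_j\hat S^z_{j+1}\Big],\qquad \sigma=S+\tfrac12 .
\tag{1}
$$

For $a=0$ this is the model of Ref. [5], with time in units of $S/(\sigma|V_{\rm Z}|)$, where $V_{\rm Z}$ is the interplane exchange. We fix $|\Delta|<1$ and write $b=1-\Delta$.

All spins initially point along $+x$. The Hamiltonian and the initial state are real, so the overall sign of $\hat H$ does not affect the squeezing. Symmetry under a $\pi$ rotation about $x$ gives $\langle\hat S^y_j\rangle=\langle\hat S^z_j\rangle=0$. In terms of $\hat S^\alpha=\sum_j\hat S_j^\alpha$,

$$
\zeta^2=\frac{N\min_\vartheta\langle(\hat S^z\cos\vartheta+\hat S^y\sin\vartheta)^2\rangle}{\langle\hat S^x\rangle^2}.
\tag{2}
$$

Throughout, $0<\epsilon<1/6$ is fixed and $S$ is large. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants that are independent of $S$, $L$ and $t$.

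### B. Spin squeezing from a quench

Define

$$
F(x)=\int_0^1\Lambda_x(u)^3\,du,\qquad \Lambda_x(u)=\sum_{n\in\mathbb Z}\max(x-|u+n|,0).
$$

**Theorem 1.** *Set $a=0$. Let $S\to\infty$ and $t\to\infty$, with $L$ arbitrary and $t\le S^{-\epsilon}\min(S^{2/3},N^{1/2})$. Then*

$$
\zeta^2(t)=\frac{1+o(1)}{b^2t^2}\left[1+\frac{b^3L^4}{192\,S^2}\,F\!\left(\frac{\sqrt{2b}\,t}{L}\right)\right].
\tag{3}
$$

The function $\Lambda_x$ has mean $x^2$, so Jensen's inequality gives $F\ge x^6$. Equality holds at integer $x$, where the sound modes rephase, and $F/x^6\to1$ at large $x$. Setting $F=x^6$ gives the OAT curve $(bt)^{-2}+(bt)^4/(6N^2)$. Chains with $L\ll\sqrt S$ therefore attain the OAT optimum $\frac12(3/N)^{2/3}$.

We also have $F\ge x^4/2$, with equality for $x\le1/2$. Within the window of the theorem this gives a floor,

$$
\zeta^2\ge(1-o(1))\sqrt{\frac b{24}}\;\frac1S .
\tag{4}
$$

The floor is attained at $t=(96S^2/b^5)^{1/4}$ whenever $L\ge9b^{-3/4}\sqrt S$.

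Since $F\lesssim x^4+x^6$, the optimum is of order $\max(N^{-2/3},S^{-1})$ for every $L$. This proves the exponent of Ref. [5] for cubes, which lie at the crossover. Adding further planes does not improve the scaling. Saturation in one dimension was expected [14]; Eqs. (3) and (4) give its level and the full crossover.

### C. Spin squeezing near the Heisenberg limit

Set $\nu=\sqrt{1-|\Delta|}$ and $t_1=(L-1)/\nu$, and drive the chain with

$$
a(t)=\begin{cases}(1+\nu t)^{-2},&0\le t<t_1,\\[2pt]-L^{-2},&t\ge t_1.\end{cases}
\tag{5}
$$

The ramp leaves only $O(1)$ quanta in each sound mode. After the sign change, the only unstable mode is the collective one. It grows at the rate

$$
\gamma=\sqrt{b|a|}=\sqrt b/L .
$$

Its classical unstable trajectory is a great circle in the plane $S^z=\kappa S^y$, where $\kappa=1/(\sqrt b\,L)$. The spin component normal to this plane is squeezed. Ordinary countertwisting has $a=-b$, so that stability of the other modes forces $\gamma\lesssim L^{-2}$. Here $b$ stays of order one.

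**Theorem 2.** *Let $3\le L\le S^{2/3-\epsilon}$ and $T=t_1+(\frac12-\epsilon)\gamma^{-1}\ln S$. For $t_1\le t\le T$, the protocol (5) gives $\langle\hat S^x\rangle=(1-o(1))N/2$ and*

$$
\zeta^2(t)\lesssim L^{-1}e^{-2\gamma(t-t_1)} .
$$

*In particular,*

$$
\zeta^2(T)\lesssim\frac{S^{2\epsilon}}N,\qquad T\lesssim L\ln S .
\tag{6}
$$

Cubes have $L=\sqrt{2S}$ and are included. So are elongated samples in which the quench has already saturated. The readout is a measurement of the single spin component $\hat S^z-\kappa\hat S^y$.

### D. Speed limit

The following bound adapts a known light-cone argument [7] to large spins.

**Proposition 3.** *Allow any bilinear couplings of strength $O(1/S)$ between adjacent large spins, together with arbitrary rotations. Both may depend on position and time. Starting from the polarized state,*

$$
\zeta^2(t)\gtrsim\frac1{S\,(t+\ln S)} .
$$

For $L\ge S^{3\epsilon}$, any such protocol needs $t\gtrsim LS^{-2\epsilon}$ to reach the squeezing in Eq. (6). Even plane-resolved control could therefore save at most a factor $S^{2\epsilon}\ln S$ in time.

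## III. Implementation with 3D optical lattices

### A. Pulse sequence

The scheme of Ref. [5] tunes the XXZ anisotropy through the Rabi frequency, and generates rotations about $x$ with a detuning. These controls suffice for Eq. (1). We alternate equal intervals with anisotropy $1-2b$ and $1-2a(t)$, and enclose the second kind between opposite $\pi/2$ pulses about $x$.

The isotropic terms are unaffected by the pulses, so the average Hamiltonian is Eq. (1). This is the usual pulse construction of countertwisting [15]. In the large-spin model, a pulse period $\tau$ changes the state by $O(\tau N^2(1+t))$.

### B. Finite in-plane coupling

The large-spin model is the limit $\eta\to0$ of the nearest-neighbour spin-1/2 lattice, where $\eta=|bV_{\rm Z}/V_{\rm XY}|$ and $V_{\rm XY}$ is the in-plane exchange. Appendix D shows that Theorems 1 and 2 hold for that lattice when the planes are square, the interplane bonds have the anisotropies of Eq. (1), and $\eta\le N^{-5}$. This is a crude sufficient condition.

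## IV. Conclusions and outlook

One uniform control takes the large-spin chain arbitrarily close to the Heisenberg exponent, in a time set by the light cone up to a logarithm. The uncontrolled quench is instead limited by Eq. (4) throughout the window of Theorem 1.

We have not removed the factor $S^{2\epsilon}$, and we have not treated open boundaries, unequal plane populations or $|\Delta|\ge1$. Our times are measured in units of the interplane coupling. We prove nothing at fixed $\eta$, so the question of Ref. [6] remains open for spin-1/2 lattices whose couplings are all comparable.

## Appendix A: Villain expansion

Hidden constants may depend on $\Delta$, $\epsilon$ and fixed expansion orders. We write $\ell=\ln S$, and a bar denotes the average over $j$.

### 1. Quadratic theory

On $L^2(\mathbb R^L)$, with coordinates $\phi_j$, set $z_j=-i\sigma^{-1}\partial_{\phi_j}$. Villain's formulas [12] are

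$$
\hat S^z_j=\sigma z_j,\qquad \hat S_j^+=\sigma e^{i\phi_j/2}\sqrt{1-z_j^2}\,e^{i\phi_j/2}.
$$

They assign to $\vec S_j/\sigma$ the Weyl symbol $\vec n_j=(r_j\cos\phi_j,\,y_j,\,z_j)$, where $r_j=\sqrt{1-z_j^2}$ and $y_j=r_j\sin\phi_j$. Lemma 2 below makes this correspondence precise. Up to a constant, the symbol of Eq. (1) is

$$
\mathcal H=\frac\sigma2\sum_j\Big[\tfrac12w_j^2+\tfrac12(z_j-z_{j+1})^2+h_j+b\,z_jz_{j+1}+a\,y_jy_{j+1}\Big].
\tag{A1}
$$

Here $w_j=\phi_{j+1}-\phi_j$, and

$$
h_j=\tfrac12(r_j-r_{j+1})^2+r_jr_{j+1}(1-\cos w_j)-\tfrac12w_j^2 .
\tag{A2}
$$

The series $h_j$ is even and starts at degree four. Each of its terms can be written with a factor $w_j^2$ or $(z_j-z_{j+1})^2$.

A subscript $D$ denotes the Taylor polynomial of degree $D$, and a hat on a symbol denotes Weyl quantization. Let $q_k,p_k$ be the unitary Fourier transforms of $\sqrt\sigma\phi_j$ and $\sqrt\sigma z_j$, with $-\pi<k\le\pi$. The quadratic part of $\mathcal H$ is

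$$
H_2=\frac12\sum_k\big(A_k|q_k|^2+B_k|p_k|^2\big),\qquad A_k=1-(1-a)\cos k,\quad B_k=1-\Delta\cos k .
$$

We write $\omega_k^2=A_kB_k$, and denote the propagator of $\hat H_2$ by $U(t)$.

Let $|0\rangle$ be the vacuum in which every $q$ and $p$ has variance $1/2$. The Wigner function of $U(t)|0\rangle$ is a centred Gaussian probability measure. We denote its expectation by $\mathbb E$ and set $\|P\|_t^2=\mathbb E|P|^2$. We use two standard Gaussian inequalities, both independent of dimension [16]:

- **Hypercontractivity.** For polynomials of bounded degree, $\|PP'\|_t\lesssim\|P\|_t\|P'\|_t$.
- **Poincaré inequality.** For a Gaussian vector with covariance $\Sigma$, $\operatorname{Var}P\le\|\Sigma\|\,\mathbb E|\nabla P|^2$.

**Lemma 1.** *Let $P$ have degree at most $d$, and let $\Phi$ contain at most $n$ quanta. Then $\hat PU(t)\Phi=U(t)\Phi'$, where $\Phi'$ contains at most $n+d$ quanta and $\|\Phi'\|\le C_{n,d}\|P\|_t\|\Phi\|$. The constant does not depend on $L$.*

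*Proof.* Conjugation by $U(t)$ composes a Weyl symbol with the classical linear flow, so we may take $t=0$. Normal order $\hat P$ into terms with $r$ creation operators, $s$ annihilation operators and symmetric kernels $K_{rs}$. Their symbols are orthogonal Wick polynomials, so

$$
\|P\|_0^2=\sum_{r,s}2^{-r-s}r!\,s!\,\|K_{rs}\|_2^2 .
$$

On states with at most $n$ quanta, each term has norm at most $(n+d)^{d/2}\|K_{rs}\|_2$. ∎

### 2. Mapping oscillators to spins

Let $\Theta(\phi)$ be a product of identical smooth cutoffs with values in $[0,1]$, equal to one on $[-1,1]$ and supported in $(-\pi,\pi)$. Define

$$
(J_0\psi)(m)=(2\pi)^{-L/2}\int e^{-im\cdot\phi}\,\Theta(\phi)\psi(\phi)\,d\phi,\qquad m\in(S+\mathbb Z)^L .
$$

Let $\Pi$ restrict to $|m_j|\le S$ for all $j$. Then $J=\Pi J_0$ is a contraction into the spin Hilbert space, written in the $\hat S_j^z$ basis.

Fix $0<\alpha\le1/2$ and assume $L\le S$. We call $\psi$ *localized* if $\|X_1\cdots X_n\psi\|\le C_nS^{-\alpha n}$ for every $n\ge0$ and every choice of the $X_i$ among the $\phi_j$ and $z_j$.

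**Lemma 2.** *The map $J$ preserves inner products of localized vectors up to errors smaller than every power of $S$. Let $O$ be a component of $\vec S_j/\sigma$, or a product of two such components on different planes, and let $\mathcal O$ be its symbol. For localized $\psi$,*

$$
\|OJ\psi-J\hat{\mathcal O}_D\psi\|\lesssim S^{-\alpha(D+1)} .
$$

*Proof.* The map $J_0$ intertwines $e^{i\phi_j}$ with the shift of $m_j$ exactly. It intertwines polynomials in $z_j$ with polynomials in $m_j/\sigma$, up to terms containing derivatives of $\Theta$. Those terms are supported in $|\phi_j|\ge1$, so localization makes them smaller than every power of $S$. The weight removed by $\Theta$ is equally small. So is the weight removed by $\Pi$, which lies where some $|m_j|/\sigma\ge1$. Parseval's identity now gives the first claim.

On sequences we have the exact relation

$$
\hat S_j^+\Pi=\sigma\,\Pi\,e^{i\phi_j}\sqrt{\max(1-\xi^2,0)},\qquad \xi=z_j+\frac1{2\sigma},
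$$

because the square root vanishes at $m_j=S$ and $m_j=-S-1$. For all real $\xi$, the square root differs from its Taylor polynomial by $O(|\xi|^{D+1})$. We make this replacement, move the result through $J_0$, and then Taylor expand $e^{i\phi_j}$. Both remainders are $O(S^{-\alpha(D+1)})$.

For any polynomial $P$, the operator $e^{i\phi}P(z+1/2\sigma)$ has Weyl symbol $e^{i\phi}P(z)$. Our expansion therefore differs from $\hat{\mathcal O}_D$ only by terms of degree greater than $D$, where $1/\sigma$ counts as degree two. These obey the same bound.

The operator $\hat S_j^-$ is treated in the same way. Products follow by iteration, since $\hat{\mathcal O}_D\psi$ is again localized. ∎

### 3. Expansion to all orders

Let $f(\bar\phi)$ be a real polynomial of bounded degree, with coefficients $O(\sigma)$ and no terms below degree four. We call the spin state $\Psi(t)$ *nearly Gaussian in the gauge $f$* if

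$$
\Psi(t)=Je^{if}U(t)\Phi+O(S^{-5}),
\tag{A3}
$$

where $\Phi$ contains a bounded number of quanta and equals $|0\rangle$ up to a phase and an error $O(S^{-c})$ for some $c>0$. Let $W(t)$ be the symbol of $e^{-if}\hat{\mathcal H}_De^{if}-\hat H_2$.

**Lemma 3.** *Let $L\lesssim S^{2/3}$.*

*(a) The initial state is nearly Gaussian with $f=0$.*

*(b) Take $D$ large enough, depending on $\alpha$. Suppose that on a time interval of length at most $S$,*

$$
\|\phi_j\|_t+\|z_j\|_t\lesssim S^{-\alpha},\qquad \int\|W-\mathbb EW\|_t\,dt\lesssim S^{-\alpha}.
$$

*Then a state that is nearly Gaussian at the start of the interval remains so throughout.*

*Proof.* (a) The amplitudes of one large spin are $2^{-S}\binom{2S}{S+m}^{1/2}$. For any $n$, Stirling's series expresses them as

$$
(\pi\sigma)^{-1/4}e^{-m^2/2\sigma}\big[1+P_n(m/\sqrt\sigma)\big],
$$

with an error $O(\sigma^{-n})$ in norm. Here $P_n$ is a polynomial of bounded degree with coefficients $O(1/\sigma)$. The expansion is used for $|m|\le\sigma^{3/5}$. Outside this range both expressions are smaller than every power.

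Hence $\Psi(0)=J\prod_j[1+P_n(\sqrt\sigma z_j)]|0\rangle+O(L\sigma^{-n})$. The terms with $s$ factors of $P_n$ have total norm at most $(CL/\sigma)^s$, and $L/\sigma\lesssim S^{-1/3}$. Truncating at a fixed large $s$ gives Eq. (A3).

(b) The mean $\mathbb EW$ contributes only a phase. Put $\tilde W=U^\dagger(\hat W-\mathbb EW)U$. Starting from the given vector $\Phi_0$, define $\Phi_n=-i\int\tilde W\Phi_{n-1}\,dt$. By Lemma 1, $\Phi_n$ has a bounded number of quanta and norm $O(S^{-\alpha n})$.

With this phase restored, $e^{if}U\sum_{n<n_0}\Phi_n$ solves the Schrödinger equation of $\hat{\mathcal H}_D$ with an integrated residual $O(S^{-\alpha n_0})$. This vector is localized, by Lemma 1 and the identity

$$
e^{-if}z_je^{if}=z_j+\frac{f'(\bar\phi)}{\sigma L}.
\tag{A4}
$$

By Lemma 2, its image under $J$ solves the spin equation with an additional integrated residual $O(\sigma LS^{1-\alpha(D+1)})$. We choose $D$ and $n_0$ so that both residuals are $O(S^{-5})$, and apply Duhamel's formula. ∎

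Collective spin operators have norm $O(S^{5/3})$ in this range. The error in Eq. (A3) is therefore negligible for all the observables below.

### 4. Bound on the exchange nonlinearity

Suppose that the Gaussian vector $(w_j,u_j)_j$ has covariance of norm $O(1/\sigma)$. Let $P_j$ be a polynomial of bounded degree in $(w_j,u_j,u_{j+1})$, with bounded coefficients and no terms below degree $n$. The gradient of $\sum_jP_j$ has mean square $O(L\sigma^{1-n})$. The Poincaré inequality then gives

$$
\Big\|\sum_j(P_j-\mathbb EP_j)\Big\|_t\lesssim\sqrt L\,\sigma^{-n/2}.
\tag{A5}
$$

With $u_j=z_j$ and $n=4$, the term $h_j$ in Eq. (A1) contributes $O(\sqrt L/\sigma)$ to $\|W-\mathbb EW\|_t$.

## Appendix B: Proof of Theorem 2

### 1. Ramp

For $t<t_1$, each real Fourier mode obeys $\ddot q=-\omega_k^2q$. Its adiabatic parameter is

$$
\beta=\frac{\dot\omega_k}{\omega_k^2}=-\frac{\nu\cos k}{\sqrt{B_k}}\left(\frac a{A_k}\right)^{3/2}.
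$$

The ratio $A_k/a=1+(1/a-1)(1-\cos k)$ is nondecreasing in time, and $B_k\ge\nu^2$. Thus $\beta$ is monotone, has fixed sign and satisfies $|\beta|\le1$.

The quantity $I=\dot q^2/\omega_k+\omega_kq^2+\beta q\dot q$ obeys

$$
\dot I=\dot\beta\,q\dot q,\qquad I\ge\tfrac12\big(\dot q^2/\omega_k+\omega_kq^2\big)\ge|q\dot q| .
$$

It therefore grows by at most a factor $e$. Since $A_k\asymp k^2+a$ and $B_k\asymp1$, we obtain

$$
\mathbb E|q_k|^2\lesssim(k^2+a)^{-1/2},\qquad \mathbb E|p_k|^2\lesssim(k^2+a)^{1/2}.
\tag{B1}
$$

Different real Fourier modes are independent. Hence $(w_j,z_j)_j$ has covariance of norm $O(1/\sigma)$. Summing Eq. (B1) with $a\ge L^{-2}$ also gives $\|\phi_j\|_t^2\lesssim\ell/\sigma$.

The nonquadratic part of the term proportional to $a$ has norm $O(aL\ell^2/\sigma)$, and $\int a\,dt\le1/\nu$. Combining this with Eq. (A5), for $f=0$,

$$
\int_0^{t_1}\|W-\mathbb EW\|_t\,dt\lesssim\frac{L^{3/2}+L\ell^2}{\sigma}\lesssim S^{-\epsilon}.
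$$

Lemma 3, with $\alpha=\epsilon/2$, shows that $\Psi(t_1)$ is nearly Gaussian.

### 2. Gaussian amplification

For $k\ne0$ we have $1-\cos k\ge8/L^2$. Thus $A_k\asymp k^2$ both just before and after $t_1$. Energy conservation in each of these modes preserves the bounds $\mathbb E|q_k|^2\lesssim1/|k|$ and $\mathbb E|p_k|^2\lesssim|k|$.

In the zero mode, $p_0\pm\kappa q_0$ has norm $O(L^{-1/2})$ at $t_1$ and then evolves as $e^{\pm\gamma(t-t_1)}$. Define

$$
\rho=\frac{e^{\gamma(t-t_1)}}{\sqrt\sigma},\qquad \theta_j=\phi_j-\bar\phi,\qquad u_j=z_j-\kappa\bar\phi .
$$

For $t_1\le t\le T$ we have $\sigma^{-1/2}\le\rho\le S^{-\epsilon}$, and

$$
\|\bar\phi\|_t\lesssim\rho,\qquad \|\bar u\|_t\lesssim\frac1{\sigma L\rho},\qquad \|\theta_j\|_t\lesssim\sqrt{\ell/\sigma}.
\tag{B2}
$$

The vector $(w_j,u_j)_j$ has covariance of norm $O(1/\sigma)$.

### 3. Zero mode

The unstable great circle is

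$$
z_*(\phi)=\frac{\kappa\sin\phi}{\sqrt{1+\kappa^2\sin^2\phi}},\qquad z_*=\kappa\sqrt{1-z_*^2}\,\sin\phi .
\tag{B3}
$$

Its Taylor coefficients are $O(1/L)$. We remove its curvature in the $(\phi,z)$ coordinates with the gauge

$$
f(\phi)=\sigma L\int_0^\phi[z_*(s)-\kappa s]_D\,ds .
$$

At $t_1$ we have $\|f\|_{t_1}\lesssim1/\sigma$. Expanding $e^{-if}$ to a fixed high order and applying Lemma 1 shows that $\Psi(t_1)$ is also nearly Gaussian in this gauge.

Conjugation by $e^{if}$ multiplies an integral kernel by $e^{-i[f(\bar\phi)-f(\bar\phi')]}$. On Weyl symbols it therefore acts as

$$
\exp\!\Big(f'\bar\partial-\tfrac1{24}f'''\bar\partial^3+\cdots\Big),\qquad \bar\partial=\frac1{\sigma L}\sum_j\partial_{z_j}.
$$

This is a finite sum on polynomials. The first term in the exponent produces the shift (A4).

The symbol $\mathcal H_D$ is a sum of $O(L)$ monomials with coefficients $O(\sigma)$, and $\sum_j\partial_{z_j}$ preserves this form. All remaining terms therefore have norm

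$$
O\big(\sigma\cdot(\sigma L)^{-3}\cdot\sigma L\big)=O\big(1/(\sigma L^2)\big).
\tag{B4}
$$

Terms of degree greater than $D$ are negligible for large $D$. We may thus work with formal series truncated at degree $D$, and substitute

$$
\phi_j=\bar\phi+\theta_j,\qquad z_j\to z_*(\bar\phi)+u_j .
$$

The substitution leaves $H_2$ as the quadratic part. We now bound the rest.

*Exchange term.* Write $h_j=\sum_nz_*^n\,h_j^{(n)}(w_j,u_j,u_{j+1})$, and note that $\|z_*\|_t\lesssim\rho/L$. The structure of Eq. (A2) gives three cases:

- The series $h^{(0)}$ starts at degree four. By Eq. (A5), its centred contribution is $O(\sqrt L/\sigma)$.
- The series $h^{(1)}$ is odd, so it has mean zero, and it starts at degree three. By Eq. (A5), it contributes $O\big((\rho/L)\sqrt{L/\sigma}\big)=O(\rho^2/L+1/\sigma)$.
- For $n\ge2$, the series $h^{(n)}$ has no terms below degree two. The triangle inequality bounds their contribution by $O(\rho^2/L)$.

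*Anisotropy terms.* Put $g=\bar z-\kappa\bar y$. Because $a=-b\kappa^2$, these terms equal

$$
\frac{\sigma Lb}2\,g\,(2\bar z-g)+\frac{\sigma b}2\sum_j(z_j-\bar z)(z_{j+1}-\bar z)-\frac\sigma{2L^2}\sum_j(y_j-\bar y)(y_{j+1}-\bar y).
\tag{B5}
$$

The middle term is quadratic and is unchanged by the substitution. For the other two we expand

$$
y_j=y_*+(1+c_1)\theta_j+c_2u_j+R_j,\qquad y_*=\sqrt{1-z_*^2}\,\sin\bar\phi .
$$

Here $c_1$ and $c_2$ are series in $\bar\phi$ that start at degree two. The remainder $R_j$ is at least quadratic in $(\theta_j,u_j)$ and has total degree at least three. By Eq. (B2),

$$
\|R_j\|_t\lesssim\frac{\rho\ell^{3/2}}\sigma,\qquad \|y_j-\bar y-\theta_j\|_t\lesssim\rho^2\ell\sqrt{\ell/\sigma}.
$$

The nonquadratic part of the last term of Eq. (B5) is therefore $O(\rho^2\ell^2/L)$.

For the first term, Eq. (B3) cancels every contribution to $g$ that depends on $\bar\phi$ alone. Using $\sum_j\theta_j=0$, we find

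$$
g=\bar u-\kappa c_2\bar u-\kappa\bar R,\qquad \|g-\bar u\|_t\lesssim\frac{\rho\ell^{3/2}}{\sigma L}.
\tag{B6}
$$

The other factor is

$$
2\bar z-g=(2\kappa\bar\phi+\bar u)+2(z_*-\kappa\bar\phi)-(g-\bar u).
$$

Since $1/\sigma\le\rho^2$, the first bracket has norm $O(\rho/L)$ and the rest has norm $O(\rho^3\ell^{3/2}/L)$. The nonquadratic part of the first term of Eq. (B5) is thus at most of order

$$
\sigma L\left[\frac{\rho\ell^{3/2}}{\sigma L}\cdot\frac\rho L+\frac1{\sigma L\rho}\cdot\frac{\rho^3\ell^{3/2}}L\right]\lesssim\frac{\rho^2\ell^{3/2}}L .
$$

Collecting these bounds gives $\|W-\mathbb EW\|_t\lesssim\sqrt L/\sigma+\rho^2\ell^2/L$. We have $T\lesssim L\ell$ and $\int\rho^2dt\lesssim LS^{-2\epsilon}$, so

$$
\int_{t_1}^T\|W-\mathbb EW\|_t\,dt\lesssim\frac{L^{3/2}\ell}\sigma+\ell^2S^{-2\epsilon}\lesssim S^{-\epsilon}.
$$

Also $\|\phi_j\|_t+\|z_j\|_t\lesssim\rho\sqrt\ell\lesssim S^{-\epsilon/2}$. By Lemma 3, the state is nearly Gaussian in the gauge $f$ up to time $T$.

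### 4. Readout

In this gauge, $\hat Q=\hat S^z-\kappa\hat S^y$ has symbol $\sigma Lg$, up to corrections bounded as in Eq. (B4). Equations (B2) and (B6), with Lemmas 1 and 2, give

$$
\|\hat Q\Psi(t)\|\lesssim\rho^{-1}+\rho\ell^{3/2}\lesssim\rho^{-1}.
$$

Localization and Lemma 2 give $\langle\hat S^x\rangle=\sigma L\,(1+O(S^{-\epsilon}))$. Inserting both results into Eq. (2),

$$
\zeta^2\lesssim\frac1{N\rho^2}\asymp L^{-1}e^{-2\gamma(t-t_1)} .\qquad ∎
$$

## Appendix C: Proof of Theorem 1

Let $L_0=\lceil C_0(t+\ell)\rceil$ for a large constant $C_0$. We first take $L\le L_0$. Appendix D treats longer chains.

### 1. Gaussian approximation

For $a=0$, each mode conserves its energy. Hence $(w_j,z_j)_j$ has covariance of norm $O(1/\sigma)$. The phase correlations are

$$
G(r)\equiv\sigma\,\mathbb E[\phi_j\phi_{j+r}]=\frac1{2L}\sum_ke^{ikr}\left[\cos^2\omega_kt+\frac{B_k^2\sin^2\omega_kt}{\omega_k^2}\right].
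\tag{C1}
$$

In particular, $G(0)\lesssim t+t^2/L\lesssim S^{1-2\epsilon}$, and the same bound holds at all earlier times.

Equation (A5) bounds the integrated perturbation by $O(t\sqrt L/\sigma)=O(S^{-3\epsilon/2})$. Lemma 3 applies with $f=0$ and $\alpha=\epsilon$. It also follows that $\langle\hat S^x\rangle=(1-o(1))N/2$.

### 2. Light-cone correlations

We have $\omega_k=c|k|+O(|k|^3)$ with $c=\sqrt{b/2}$, and $B_k^2/\omega_k^2=2b/k^2+O(1)$. The Fourier coefficients in Eq. (C1) therefore differ from $b\sin^2(ckt)/k^2$ by at most

$$
O\big(1+\min(t|k|,k^{-2})\big)=O(t^{2/3}).
$$

Define $G_*(r)=\frac14bL\,\Lambda_x(r/L)$ with $x=\sqrt{2b}\,t/L$. By Poisson summation, its discrete Fourier coefficients equal $b\sin^2(ckt)/k^2+O(1)$. Parseval's identity then gives

$$
\Big(\sum_r|G-G_*|^3\Big)^{1/3}\le\Big(\sum_r|G-G_*|^2\Big)^{1/2}\lesssim t^{2/3}.
$$

The function $G_*$ has bounded slope and is nonconstant only on a set of length $O(t)$. Replacing its discrete 3-norm by the corresponding integral therefore costs $O(t^{1/3})$. The 3-norm itself is $\gtrsim t^{4/3}$, because $F\ge x^4/2$. Hence

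$$
\sum_rG(r)^3=(1+o(1))\,\frac{b^3L^4}{64}\,F(x),
\tag{C2}
$$

and the same formula holds for $\sum_r|G(r)|^3$.

### 3. Squeezing

Let $\mathcal Z=\hat S^z/\sqrt{\sigma L}$ and $\mathcal Y=\hat S^y/\sqrt{\sigma L}$. The symbol of $\mathcal Z$ is $p_0$. In the symbol of $\mathcal Y$, the terms containing $z_j$ have total norm $O(S^{-\epsilon}\sqrt{L/\sigma})=o(1)$.

For the remaining terms we use the Wick expansion

$$
[\sin\phi]_D=\sum_{n\ {\rm odd}}d_n:\!\phi^n\!:\,,\qquad d_1=1+o(1),\quad d_3=-\tfrac16+o(1),
$$

in which all $d_n$ are bounded. The term of order $n$ in $\mathcal Y$ satisfies

$$
\|\mathcal Y_n\|_t^2=d_n^2\,n!\,\sigma^{1-n}\sum_rG(r)^n .
$$

Since $|G(r)|\le G(0)=o(\sigma)$, the terms with $n\ge5$ have norm $o(\|\mathcal Y_3\|_t)$. By Eq. (C2),

$$
2\|\mathcal Y_3\|_t^2=(1+o(1))\,M,\qquad M\equiv\frac{b^3L^4F(x)}{192S^2}\lesssim t^2\left(\frac{t+t^2/L}S\right)^2=o(t^2).
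$$

Put $\mathcal R=\mathcal Y-d_1bt\,\mathcal Z$. The zero mode evolves as $q_0(t)=q_0(0)+bt\,p_0$, so the linear part of $\mathcal R$ is $d_1q_0(0)$.

In the state $U(t)|0\rangle$, the symmetrized product of $\mathcal Y_3$ with any linear operator has mean zero. The second moment of $\mathcal Y_3$ equals $\|\mathcal Y_3\|_t^2$, since $\mathcal Y_3$ depends only on the commuting $\phi_j$. Lemmas 1 and 2 transfer these statements to the true state:

$$
\langle\mathcal Z^2\rangle=\tfrac12+o(1),\qquad \langle\mathcal R^2\rangle=\frac{1+o(1)}2(1+M),\qquad \operatorname{Re}\langle\mathcal Z\mathcal R\rangle=o\big(\sqrt{1+M}\big).
$$

The covariance matrix of $(\mathcal Z,\mathcal Y)$ thus has determinant $(1+o(1))(1+M)/4$ and trace $(1+o(1))b^2t^2/2$. Its smaller eigenvalue is asymptotic to the ratio of these. By Eq. (2), $\zeta^2$ is asymptotic to twice that eigenvalue, which is Eq. (3). ∎

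## Appendix D: Locality and in-plane excitations

### 1. Light cone

We resolve each large spin into its $2S$ constituents. Each constituent interacts only with the adjacent planes, through two-body terms of bounded total strength. Single-spin terms can be removed in the interaction picture.

Let $A$ be a single-spin operator, and let $B$ be supported at least $d$ planes away. The Lieb-Robinson iteration [17] gives

$$
\|[A(t),B]\|\le2\|A\|\|B\|\sum_{n\ge d}\frac{(Ct)^n}{n!}\le2\|A\|\|B\|\,e^{vt-d},
$$

where $v=eC$ is independent of $S$.

By Duhamel's formula, discarding all terms beyond $d$ planes changes $A(t)$ by $O(Se^{vt-d})$. Since the initial state is a product, two spins $d$ planes apart have covariance $O(Se^{vt-d/2})$.

*Proof of Proposition 3.* Each covariance is also at most $1/4$. Summing over pairs bounds the variance of any collective spin component by $O(NS(t+\ell))$. The uncertainty relation gives $\zeta^2\ge N/(4\operatorname{Var}_{\max})$, and the claim follows. ∎

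*Theorem 1 for $L>L_0$.* We compare the rings of lengths $L$ and $L_0$. For $\alpha,\alpha'\in\{y,z\}$, write

$$
\langle\hat S^\alpha\hat S^{\alpha'}\rangle/L=\sum_r\langle\hat S_0^\alpha\hat S_r^{\alpha'}\rangle .
$$

For large $C_0$, the terms with $|r|>L_0/4$ sum to $O(S^{-10})$ on either ring. The remaining terms, and $\langle\hat S_0^x\rangle$, agree between the rings to the same accuracy. This follows by discarding interactions more than $L_0/4$ planes away.

The two rings therefore have the same $\zeta^2$ up to $O(S^{-5})$. The right side of Eq. (3) is also the same for both, because $x\le1/2$ and so $F=x^4/2$. Finally, Appendix C applies to the ring of length $L_0$, since $t+t^2/L_0\lesssim S^{2/3-\epsilon}$. ∎

### 2. Finite in-plane coupling

Write the spin-1/2 Hamiltonian as $H_\perp+K(t)$, with in-plane part $H_\perp$ and interplane part $K$. Let $P$ project onto the Dicke manifolds of all planes, and shift the energy so that $H_\perp P=0$. Then $PKP=\hat H$, and $\|K\|,\|\dot K\|\lesssim N$ away from $t_1$.

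The gap separating the Dicke manifold of a spin-1/2 Heisenberg model from the rest of its spectrum equals the one-magnon gap [18]. For square planes this gives $\Gamma\gtrsim1/(\eta S)$.

Let $\Psi$ be the large-spin solution, and set $\xi=-H_\perp^{-1}(1-P)K\Psi$. Then $\|\xi\|\lesssim N/\Gamma$, and

$$
(i\partial_t-H_\perp-K)(\Psi+\xi)=i\dot\xi-K\xi=O(N^2/\Gamma).
$$

Including the single jump at $t_1$, the two evolutions differ by $O(N^2(1+t)/\Gamma)$.

Both theorems have $t\lesssim S^{2/3}$. For $\eta\le N^{-5}$ the difference is therefore $O(N^{-4/3})$. This changes the mean and standard deviation of every collective spin component by $o(1)$, so both theorems carry over. ∎
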